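# Classification of Commuting and Noncommuting Coordinates in Deformed Special Relativity

Claude

*Autonomous unpublished manuscript*

Space-time coordinates in analytic deformed special relativity theories are classified by the algebra they generate in all inertial frames. This algebra depends on 4, 5, 7 or 8 independent variables, and for commuting coordinates on 4 or 8. All finite-dimensional cases are determined. Except for the commuting coordinates of special relativity, Poincaré covariance enlarges the local phase transformations to an algebra containing every operator to all orders. A necessary and sufficient condition for coupling a charged scalar to photons in commuting coordinates is derived.

## 1. Introduction

In deformed special relativity (DSR) the Lorentz group acts nonlinearly on momenta, so that a length $l$ can be the same for all observers [1-3]. This action does not fix the space-time coordinates, and many choices have been proposed [4,5]. Heuson [6] compared five of them for theories in which the physical momenta are proportional to those of special relativity (SR). In his examples a simple deformed transformation law goes together with noncommutativity, and the commuting SR coordinates appear to give the simplest field theory. He left open how gauge invariant interactions can be introduced in commuting DSR coordinates.

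Other work has also dealt with particular families. Snyder and $\kappa$-Minkowski coordinates can close with the Lorentz generators on a de Sitter algebra [5]. Realizations closing with the dilatation or with $gl(4)$ were studied in [7], and the projective and conformal aspects of the Magueijo-Smolin model in [8]. Field theories were built from specific ansätze in [9], the most recent of which assumes linear Lorentz transformations from the outset.

Here we treat every analytic DSR theory and all coordinates linear in the momentum derivatives. Sections 3-5 classify them and show that the pattern found in [6] is unavoidable. Sections 6 and 7 turn the preference for SR coordinates into a uniqueness statement and answer the question about gauge interactions.

Several tools are borrowed. The algebras in section 3 belong to the classical theory of transitive Lie algebras [10]; we include their derivation because specific normal forms are needed. Section 6 is in the spirit of the generation theorems of Ogievetsky and of Lloyd and Braunstein [11]. Section 7 adapts ideas of Weinberg and of Coleman and Mandula [12] to an unknown mass shell.

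## 2. DSR in Momentum Space

We use $\hbar=c=1$ and $\eta=\mathrm{diag}(-,+,+,+)$. All functions are analytic near zero momentum, and all statements refer to such a neighbourhood.

A DSR theory is given by six vector fields on momentum space which obey the Lorentz algebra $\mathfrak l$, vanish at $p=0$ and have the standard linear parts. An analytic representation of a semisimple Lie algebra by vector fields with a common zero can be linearized by an analytic change of variables [13]. Hence there are always auxiliary SR momenta $\pi=p+O(p^2)$ which transform linearly. The usual examples are

$$F^2E^2-G^2\mathbf p^2=m^2,\qquad \pi=(FE,\,G\mathbf p). \tag{1}$$

The class considered in [6] is $G=F$. It contains the Magueijo-Smolin (MS) model [2] with $F=(1-lE)^{-1}=1+l\pi^0$. We write

$$\partial_\mu=\frac{\partial}{\partial\pi^\mu},\quad u=\pi^\mu\pi_\mu,\quad D=\pi^\mu\partial_\mu,\quad L_{\mu\nu}=\pi_\mu\partial_\nu-\pi_\nu\partial_\mu , \tag{2}$$

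and $L=\lambda^\nu{}_\mu\pi^\mu\partial_\nu$ for a general element of $\mathfrak l$. The radial change

$$\pi\to f(u)\,\pi,\qquad f(0)=1, \tag{3}$$

leaves all $L$ unchanged and only relabels the mass. We use it freely.

By coordinates we mean four operators

$$X_\mu=i\,e_\mu,\qquad e_\mu=e_\mu^\nu(\pi)\,\partial_\nu,\qquad e_\mu^\nu(0)=\delta_\mu^\nu , \tag{4}$$

with real coefficients. The five choices in [6] are

$$\xi_\mu=i\partial_\mu,\quad \hat\xi_\mu=i(\partial_\mu\pm l^2\pi_\mu D),\quad \hat x_\mu=F\xi_\mu,\quad \hat y_\mu=F^{-1}\xi_\mu,\quad x_\mu=i\frac{\partial}{\partial p^\mu}. \tag{5}$$

Every Taylor coefficient of a covariant object is an invariant tensor. Therefore an invariant vector field has the form $h(u)D$, and four fields transforming like $\partial_\mu$ have the form $\alpha(u)\partial_\mu+\beta(u)\pi_\mu D$. If $\alpha(0)=1$, the change (3) with $f=1/\alpha$ gives the generalized Snyder form [7]

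$$P_\mu=\partial_\mu+\beta(u)\,\pi_\mu D,\qquad [P_\mu,P_\nu]=-\beta(u)\,L_{\mu\nu}, \tag{6}$$

with a new function $\beta$.

## 3. Coordinates in All Inertial Frames

An infinitesimal change of frame adds $[L,e_\mu]$ to $e_\mu$. We define the *closure* $\mathfrak c$ as the smallest Lie algebra which contains the $e_\mu$ and is stable under commutators with $\mathfrak l$. Every Lorentz invariant algebra of functions of the coordinates must contain it.

If $\mathfrak c$ is finite-dimensional, its basis extends the $X_\mu$ to a Lie algebraic space-time on which Lorentz transformations act by momentum independent matrices. Otherwise no such finite extension exists.

To a field $V^\mu(\pi)\partial_\mu$ we assign the function $V^\mu(\pi)\xi_\mu$ on the eight-dimensional phase space, with $\xi_\mu$ now a classical variable. Let $r$ be the maximal number of functionally independent functions obtained from $\mathfrak c$. In SR one has $r=4$.

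*For every DSR theory and all coordinates (4), the closure is, after a radial change, one of those in table 1. In particular $r$ is 4, 5, 7 or 8.*

Table 1. Possible closures, with $C_\mu=2\pi_\mu D-u\,\partial_\mu$

| Closure | Spanned by | Dimension | $r$ |
|---|---|---|---|
| translations | $\partial_\mu$ | 4 | 4 |
| translations and dilatation | $\partial_\mu,\ D$ | 5 | 5 |
| Poincaré, $so(1,4)$, $so(2,3)$ | $\partial_\mu+s\pi_\mu D,\ L_{\mu\nu}$, with constant $s$ | 10 | 7 |
| Weyl | $\partial_\mu,\ L_{\mu\nu},\ D$ | 11 | 8 |
| conformal | $\partial_\mu,\ L_{\mu\nu},\ D,\ C_\mu$ | 15 | 8 |
| special affine | $\partial_\mu,\ sl(4)$ | 19 | 8 |
| affine | $\partial_\mu,\ gl(4)$ | 20 | 8 |
| projective | $\partial_\mu,\ gl(4),\ \pi_\mu D$ | 24 | 8 |
| infinite | | $\infty$ | 8 |

For the proof put $\mathfrak g=\mathfrak c+\mathfrak l$, in which $\mathfrak c$ is an ideal. Give $\pi$ degree $+1$ and $\partial$ degree $-1$, and call the part of lowest degree of an operator its leading term. Let $g_n$ and $c_n$ be the spaces of leading terms of degree $n$ in $\mathfrak g$ and $\mathfrak c$.

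These spaces are Lorentz modules with $[g_m,g_n]\subset g_{m+n}$, and likewise for $c_n$. By analyticity $\dim\mathfrak g=\sum\dim g_n$. All $\partial_\mu$ lie in $c_{-1}$, so the derivatives of an element of $g_n$ lie in $g_{n-1}$.

The linear fields split into three inequivalent irreducible modules,

$$gl(4)=\mathbb RD\oplus\mathfrak l\oplus\mathfrak s,\qquad[\mathfrak s,\mathfrak s]=\mathfrak l , \tag{7}$$

where $\mathfrak s$ consists of the symmetric traceless matrices. Thus $c_0$ is one of $0$, $\mathbb RD$, $\mathfrak l$, $\mathfrak l+\mathbb RD$, $sl(4)$, $gl(4)$, and $g_0$ is one of the last four.

We first determine the higher terms. If $g_0=\mathfrak l$, all leading terms are Killing fields of $\eta$, so $g_n=0$ for $n\ge1$. If $g_0=\mathfrak l+\mathbb RD$, they are conformal Killing fields. Then $g_1$ is zero or spanned by the $C_\mu$, and $g_n=0$ for $n\ge2$.

If $g_0\supset sl(4)$, we use that the quadratic fields form two inequivalent irreducible $sl(4)$-modules: the span $\mathfrak q$ of the $\pi_\mu D$, and the divergence free fields. If $g_1$ contains the latter, then

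$$\big[\,[(\pi^1)^n\partial_2,\ \pi^1\pi^2\partial_3],\ \pi^3\partial_2\big]=(\pi^1)^{n+1}\partial_2 \tag{8}$$

shows by induction that $\mathfrak g$ is infinite-dimensional. Otherwise $g_1=0$ or $g_1=\mathfrak q$. The second case requires $g_0=gl(4)$, since $[\partial_1,\pi^1D]$ has nonzero trace. In both cases an element $V$ of $g_2$ obeys $\partial_\mu V^\rho=w_\mu\pi^\rho$ with linear forms $w_\mu$. Symmetry of the second derivatives gives

$$(\partial_\sigma w_\mu-\partial_\mu w_\sigma)\,\pi^\rho=w_\sigma\delta^\rho_\mu-w_\mu\delta^\rho_\sigma . \tag{9}$$

Taking $\rho\ne\mu,\sigma$ shows that the bracket vanishes, and then $w_\mu=0$. Hence $g_n=0$ for $n\ge2$.

Now let $\mathfrak g$ be finite-dimensional. By complete reducibility each module of leading terms lifts to a Lorentz submodule of $\mathfrak g$. There are three cases.

(a) If $D\in g_0$, then $\mathfrak g$ contains an invariant field $h(u)D$ with $h(0)=1$. The change (3) with $f'/f=(1-h)/(2uh)$ turns it into $D$. The commutator with $D$ multiplies terms of degree $n$ by $n$, so $\mathfrak g$ contains the homogeneous parts of its elements and equals $\bigoplus g_n$. It is the Weyl, conformal, affine or projective algebra.

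(b) If $g_0=\mathfrak l$, then $\mathfrak g$ is spanned by $\mathfrak l$ and fields of the form (6). It contains $(\beta(u)-\beta(0))L_{\mu\nu}$, which has positive degree and must vanish. So $\beta=s$ is constant.

(c) If $g_0=sl(4)$, the fields vanishing at the origin form a subalgebra $\mathfrak h\cong sl(4)$ containing $\mathfrak l$. An $\mathfrak h$-invariant complement is spanned by fields of the form (6). Their commutators span a quotient of the six-dimensional irreducible module, which does not occur in $\mathfrak g=\mathbf 4\oplus\mathbf{15}$. So $\beta=0$ and $P_\mu=\partial_\mu$. Since $\mathfrak h$ maps constant fields to constant fields, it is linear, and $\mathfrak g$ is special affine.

Since $\mathfrak l$ is simple, either $\mathfrak c=\mathfrak g$ or $\mathfrak g/\mathfrak c\cong\mathfrak l$. Of the algebras just found, only the Poincaré and Weyl algebras have $\mathfrak l$ as a quotient. Their radicals are the first two rows of table 1.

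It remains to compute $r$. At $\pi=0$ the $e_\mu$ give differentials $d\xi_\mu$ plus multiples of $d\pi$. An element with leading term $A\in c_0$ gives $\xi_\mu A^\mu{}_\nu\,d\pi^\nu$. For non-null $\xi$ the latter span a space of dimension 0, 1 or 3 if $c_0=0$, $\mathbb RD$ or $\mathfrak l$, and of dimension 4 in the other cases. If $\mathfrak c$ is infinite-dimensional, its leading terms cannot all be conformal Killing fields, so $c_0\supset sl(4)$.

Thus $r$ is at least the value in table 1. In the first two rows equality follows from the dimension. In the third row we use $(\pi,P)$ as phase space variables. Then $L_{\mu\nu}=\pi_\mu P_\nu-\pi_\nu P_\mu$, and all functions are unchanged under $\pi\to\pi+tP$, so $r\le7$. This completes the proof.

Every entry occurs. The Snyder coordinates give $s\neq0$. The other entries, in the order of the table, are obtained from $e_i=\partial_i$ and $e_0=\partial_0+V$ with

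$$V=0,\ \ D,\ \ L_{12},\ \ D+L_{12},\ \ C_0,\ \ \pi^1\partial_2,\ \ \pi^1\partial_1,\ \ \pi^0D,\ \ (\pi^1)^2\partial_2 .$$

## 4. Noncommuting DSR Coordinates

Since $e_\mu\in\mathfrak c$, table 1 gives all coordinates with $r<8$ explicitly. For $r=5$ they are

$$X_\mu=i(\partial_\mu+a_\mu D),\qquad [X_\mu,X_\nu]=i(a_\nu X_\mu-a_\mu X_\nu), \tag{10}$$

with a constant vector $a\ne0$. This is $\kappa$-Minkowski space, and the dilatation is the only additional coordinate needed. With $\bar\Lambda$ the inverse Lorentz matrix,

$$X'_\mu=\bar\Lambda^\nu_\mu X_\nu+i\,(a_\mu-\bar\Lambda_\mu^\nu a_\nu)D,\qquad D'=D. \tag{11}$$

For $r=7$ they are

$$X_\mu=i(\partial_\mu+s\,\pi_\mu D+\omega_{\mu\rho}{}^{\sigma}\pi^\rho\partial_\sigma),\qquad \omega_{\mu\rho\sigma}=-\omega_{\mu\sigma\rho}, \tag{12}$$

with constants $s,\omega$ not all zero. The Snyder coordinates have $\omega=0$. Apart from $\xi_\mu$, (10) and (12), all coordinates generate eight independent variables.

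We next consider the simple transformation law $X'_\mu=\Omega(\pi,\Lambda)\bar\Lambda_\mu^\nu X_\nu$ obeyed by $\hat x$ and $\hat y$. Its infinitesimal form is

$$[L,e_\mu]=-\lambda^\nu{}_\mu e_\nu+w\,e_\mu , \tag{13}$$

where the function $w$ depends on $L$, and $w(0)=0$ by (4).

*If $w\ne0$ for some $L$, the coordinates do not commute and have $r=8$.*

Indeed, for commuting coordinates the Jacobi identity gives

$$0=[L,[e_\mu,e_\nu]]=(e_\mu w)\,e_\nu-(e_\nu w)\,e_\mu , \tag{14}$$

so that $w$ is constant and hence zero. Further, if $w$ has leading term $w_n$ of degree $n\geq1$, then $w_n\partial_\mu\in c_{n-1}$ for all $\mu$. Differentiation yields a matrix of rank one in $c_0$. There is no such matrix in $\mathfrak l+\mathbb RD$, so $c_0\supset sl(4)$ and $r=8$. If $n\ge2$, differentiation also yields an element of $c_1$ outside $\mathfrak q$, and the closure is infinite.

For $\hat x$ and $\hat y$ one has $w=\pm(LF)/F$. They therefore have $r=8$ whenever $F$ is not Lorentz invariant, and an infinite closure if in addition $F$ has no linear term.

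In the MS model $\hat x_\mu=i(1+l\pi^0)\partial_\mu$ lies in the affine algebra. The closure contains $\pi^1\partial_1$, so it is the whole affine algebra. For $\hat y$ in this model, $n$ commutators of $L_{01}$ with $(1+l\pi^0)^{-1}\partial_2$ produce a pole of order $n+1$. That closure is infinite.

## 5. Commuting DSR Coordinates

Commuting coordinates can be written as $e_\mu=\partial/\partial k^\mu$ with $k=\pi+O(\pi^2)$.

*They have $r=4$ if $k=f(u)\pi$, in which case they are SR coordinates, and $r=8$ otherwise.*

We have to exclude (10) and (12). The coordinates (10) do not commute. For (12), vanishing of the commutator at $\pi=0$ means $\omega_{\mu\nu\sigma}=\omega_{\nu\mu\sigma}$. A tensor symmetric in its first two and antisymmetric in its last two indices is zero, and then (6) gives $s=0$.

We now take $k=p$, which only amounts to naming the momenta, and ask which theories have a finite closure.

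*Let the rotations be undeformed. The coordinates $x_\mu=i\partial/\partial p^\mu$ have a finite closure if and only if, up to a radial change,*

$$\pi^\mu=\frac{p^\mu+a^\mu p^2}{1+2a\cdot p+a^2p^2},\qquad a=(a^0,\mathbf 0), \tag{15}$$

*or*

$$\pi=\frac{(\varphi,\ \mathbf p)}{1-l_3\varphi},\qquad \varphi=\frac{e^{l_1E}-1}{l_1}+\frac{l_2}{2}\,\mathbf p^2,\qquad l_1l_2=0 . \tag{16}$$

For $l_1=0$ the first term of $\varphi$ means $E$.

By table 1 a finite closure lies in the conformal or in the projective algebra. In the first case translations of $p$ preserve the metric $\eta_{\mu\nu}d\pi^\mu d\pi^\nu$ up to a factor. This metric is then proportional to $\eta_{\mu\nu}dp^\mu dp^\nu$. By Liouville's theorem a conformal map with $\pi=p+O(p^2)$ is a special conformal transformation, and rotational symmetry gives (15). Conversely, in (15) the $e_\mu$ are conformal Killing fields.

In the second case we use the known relation between abelian projective actions and commutative algebras [14]. The $e_\mu$ are induced by commuting traceless $5\times5$ matrices $T_\mu$ acting on homogeneous coordinates, so that

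$$(1,\pi)\ \propto\ \exp(p^\mu T_\mu)\,v,\qquad v=(1,0,\mathbf 0). \tag{17}$$

The five vectors $v,T_\mu v$ form a basis. A matrix commuting with all $T_\mu$ is therefore determined by its action on $v$. It follows that the span of $1,T_\mu$ is closed under multiplication.

Under rotations $T_0$ is a scalar and $T_i$ a vector. Hence $T_0T_i$ is a multiple of $T_i$, and $T_iT_j=\delta_{ij}W$ with $W$ in the span of $1,T_0$. Adding a multiple of $1$ to $T_0$ does not affect (17), so we may assume $T_0T_i=0$.

Now $WT_2=T_1(T_1T_2)=0$ and $T_0^2T_2=0$, so both $W$ and $T_0^2$ are multiples of $T_0$. Also $T_0W=(T_0T_1)T_1=0$. We obtain

$$T_0^2=l_1T_0,\qquad T_0T_i=0,\qquad T_iT_j=l_2\delta_{ij}T_0,\qquad l_1l_2=0, \tag{18}$$

and $\exp(p^\mu T_\mu)=1+\varphi\,T_0+p^iT_i$. By (4) and rotational symmetry, $T_0v=(-l_3,1,\mathbf 0)$ and $T_iv=(0,0,\mathbf e_i)$ with unit vectors $\mathbf e_i$. This gives (16). Conversely, (18) defines a commutative associative algebra, and its action on itself provides the matrices.

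In the class $G=F$ the vectors $\pi$ and $p$ are parallel, which requires $a=0$ in (15) and $l_1=l_2=0$ in (16). Thus *the MS model is, up to a radial change, the only deformed theory with $G=F$ whose commuting DSR coordinates have a finite closure.* There

$$e_\mu=(1+l\pi^0)(\partial_\mu+l\,\delta_\mu^0D). \tag{19}$$

Separating inequivalent Lorentz modules in $e_i$ shows that $\partial_i\in\mathfrak c$, and hence $\partial_0\in\mathfrak c$. Doing the same in $e_0-\partial_0$ gives $\pi^0D\in\mathfrak c$. The closure is therefore the full projective algebra.

Table 2 collects the results for (5). The last column covers the generalized models of [3,6], namely $F=(1-l^nE^n)^{-1/n}$ with $n\ge2$ and $F=(1-l^n|\mathbf p|^n)^{-1/n}$ with even $n$.

Table 2. Closures in specific DSR models

| Coordinates | $r$ | $\dim\mathfrak c$, MS model | $\dim\mathfrak c$, generalized models |
|---|---|---|---|
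| $\xi$ | 4 | 4 | 4 |
| $\hat\xi$ | 7 | 10 | 10 |
| $\hat x$ | 8 | 20 | $\infty$ |
| $\hat y$ | 8 | $\infty$ | $\infty$ |
| $x$ | 8 | 24 | $\infty$ |

## 6. Gauge Transformations

A local phase transformation of a charged field is $\delta\phi=i\theta(X)\phi$. In a Poincaré invariant theory its commutators with translations and Lorentz generators are again symmetries. We determine the algebra generated in this way.

Let translations be generated by any four functions $k^\mu=\pi^\mu+O(\pi^2)$, for example $p$ or $\pi$. Let the Lorentz generators act on $\phi$ as $M=L+\chi_L(\pi)$. The functions $\chi_L$ are arbitrary, and functions of $\pi$ may also be added to the $X_\mu$, so no choice of measure or ordering is involved.

Let $\mathcal G$ be the smallest complex Lie algebra of differential operators which contains all powers $(a^\mu X_\mu)^n$, $n\ge0$, and is stable under commutators with $k^\mu$ and $M$. Then the following alternative holds.

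*Either $e_\mu=\partial/\partial k^\mu$ and $k$ transforms linearly, so that the $X_\mu$ are the commuting SR coordinates up to the added functions. Or else, for every differential operator $O$ and every integer $d$, some element of $\mathcal G$ agrees with $O$ in all terms of degree at most $d$.*

Let $\mathcal F$ be the space of functions of momentum contained in $\mathcal G$. It contains the constants and is stable under $e_\mu$ and $L$. If $f\in\mathcal F$ or $f=k^\nu$, then $n$ commutators of $f$ with $X_\mu^n$ give

$$(e_\mu f)^n\in\mathcal F\qquad\text{for all }n . \tag{20}$$

Suppose first that $\mathcal F$ is finite-dimensional. The powers of a nonconstant function are linearly independent, so every $e_\mu f$ in (20) is constant. For $f=k^\nu$ this means $e_\mu=\partial/\partial k^\mu$. For $f\in\mathcal F$ it means that $f$ is affine in $k$. Moreover $\mathcal F$ contains

$$-i\,[[X_\mu,M],k^\nu]=\frac{\partial (Lk^\nu)}{\partial k^\mu}. \tag{21}$$

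If one of these functions were nonconstant, the linear parts of $\mathcal F$ would form a nonzero Lorentz module, so all $k^\nu$ would lie in $\mathcal F$. Then $Lk^\nu\in\mathcal F$ would be affine and (21) constant, a contradiction. Hence $Lk^\nu$ is linear in $k$, which is the first alternative.

Suppose now that $\mathcal F$ is infinite-dimensional. It then has a leading term of degree at least two. Its leading terms are stable under $\partial_\mu$ and $\mathfrak l$, so they include a nonzero Lorentz module of quadratic forms. Such a module contains $u$ or all traceless forms. In either case it contains a nondegenerate form, which in a suitable complex basis is $Q=\frac12\sum_\alpha(\pi^\alpha)^2$.

The leading terms of $\mathcal G$ span a Lie algebra $\mathcal G_0$. It contains $Q$ and, from the powers of $a^\mu X_\mu$, all polynomials in $\partial$. We have

$$[\partial_\alpha\partial_\beta,Q]=\pi^\alpha\partial_\beta+\pi^\beta\partial_\alpha+\delta_{\alpha\beta},\qquad[\pi^\alpha\partial_\beta,Q]=\pi^\alpha\pi^\beta . \tag{22}$$

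Commutators of the symmetric matrices in the first relation give the antisymmetric ones. So $\mathcal G_0$ contains all $\pi^\alpha\partial_\beta$, and by the second relation all $\pi^\alpha\pi^\beta$. It thus contains the algebra $sp(8,\mathbb C)$ of quadratic operators.

The symmetrically ordered polynomials in $(\pi,\partial)$ with $n$ factors form the irreducible $sp(8,\mathbb C)$-module $S^n(\mathbb C^8)$. This module contains $\partial_0^n\in\mathcal G_0$, so it lies in $\mathcal G_0$ for every $n$. Every homogeneous polynomial operator is therefore a leading term of $\mathcal G$. Subtracting such elements from $O$ one degree at a time proves the second alternative.

The second alternative applies to all noncommuting coordinates, whatever the choice of $k$. It also applies to $x_\mu$ with $k=p$ whenever the Lorentz transformations of $p$ are nonlinear. The local $U(1)$ is then enlarged, to all orders, to the algebra of all differential operators, known as a higher spin gauge algebra [15]. Momenta and boosts themselves become gauge generators to any order.

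An operator commuting with $\mathcal G$ is then constant. Indeed its leading term commutes with all $\pi$ and $\partial$ and so is a constant, and after subtracting this the argument applies again. Among the moments $\langle\phi|O|\phi\rangle$ only the total charge is gauge invariant. For $\xi_\mu$ with $k=\pi$, by contrast, $\mathcal G$ consists of the polynomials in $\xi$, and all moments of the charge density are invariant.

## 7. Coupling to Photons in Commuting Coordinates

In section 6 the Lorentz transformations act linearly on the fields. One might hope to keep an ordinary $U(1)$ by letting them depend on the gauge field. We now allow this and make no assumption on the form of the gauge transformations.

We use $x_\mu=i\partial/\partial p^\mu$ with the ordinary product of fields and a translation invariant action, so that momenta add at each vertex. A complex scalar has the free equation $K\phi=0$ with $K=\pi(p)^2+m^2$. Its momentum changes under $L$ by $N(p)=Lp=\lambda p+O(p^2)$.

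The photon may have a DSR law $\tilde N(q)=\lambda q+O(q^2)$ of its own, with auxiliary momenta $\tilde\pi(q)$. Its free solutions obey $\tilde\pi^2=0$ and $\epsilon\cdot\tilde\pi=0$ for the polarization $\epsilon$. We assume the following.

(i) All kernels are analytic in a complex neighbourhood of zero momentum. The mass $m>0$ is small enough that this neighbourhood contains the momentum at rest, and that $K_\mu=\partial K/\partial p^\mu$ is timelike there. We denote by $\Sigma$ a small connected neighbourhood of this point in the complex mass shell.

(ii) The action contains a vertex $\bar\phi(p+q)V^\mu(p,q)A_\mu(q)\phi(p)$ with nonzero charge, that is $V^\mu(p,0)=gK^\mu$ on $\Sigma$ with $g\ne0$.

(iii) The action is invariant under Lorentz transformations $\delta_0+\delta_1+\dots$. The linear part $\delta_0$ is $N^\nu\partial/\partial p^\nu$ on $\phi$ and $\tilde N^\nu\partial/\partial q^\nu$ on $A$, plus terms without derivatives. The part $\delta_1$ is bilinear in the fields and at most linear in $x$, but otherwise arbitrary.

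*Under these assumptions there is a constant vector $a$ such that, for all $L$,*

$$N(p)=\lambda(p-a)\ \ \text{on }\Sigma,\qquad \tilde N(q)=\lambda q\ \ \text{for }\tilde\pi(q)^2=0 . \tag{23}$$

*Conversely, mass shells and on-shell transformations obeying (23) are realized by a gauge invariant interacting theory.*

The commutator of a Lorentz transformation with a translation is a symmetry without explicit $x$. Its linear part multiplies $\phi$ by $iN^\nu(p)$ and $A$ by $i\tilde N^\nu(q)$. At cubic order, the variation of the vertex under this linear part must cancel the variation of the free action under the bilinear part. Every term of the latter contains a free field equation. The identity extends analytically to complex momenta, and so

$$\big[N(p+q)-N(p)-\tilde N(q)\big]\;\epsilon_\mu V^\mu(p,q)=0 \tag{24}$$

whenever $K(p)=K(p+q)=\tilde\pi(q)^2=\epsilon\cdot\tilde\pi(q)=0$.

Fix $p\in\Sigma$ and a complex null vector $n\neq0$ with $K_\mu n^\mu=0$, and put $q=t\,n(t)$. The conditions $K(p+q)/t=0$ and $\tilde\pi(q)^2/t^2=0$ are analytic in $t$. At $t=0$ their gradients in $n$ are $K_\mu$ and $2n_\mu$, which are independent because $K_\mu$ is not null. The implicit function theorem gives a solution with $n(0)=n$.

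Since $K_\mu n^\mu=0$, we can choose polarizations $\epsilon_\mu(t)$ with $\epsilon_\mu(0)=K_\mu$. Then $\epsilon\cdot V\to gK_\mu K^\mu\ne0$, so the bracket in (24) vanishes for small $t$. Its first order term is

$$n^\mu\frac{\partial N}{\partial p^\mu}=\lambda n . \tag{25}$$

The null vectors $n$ span the tangent space of $\Sigma$. Hence $N(p)=\lambda p+c_\lambda$ on $\Sigma$, with constants $c_\lambda$.

These affine fields are tangent to $\Sigma$ and obey the Lorentz algebra there. Their linear parts obey it everywhere, so the constants satisfy the cocycle condition. The first cohomology of a semisimple Lie algebra in a finite-dimensional module vanishes, which gives $c_\lambda=-\lambda a$. In particular $\Sigma$ is part of a hyperboloid $(p-a)^2=-\mu^2$.

Equation (24) now gives $\tilde N(q)=\lambda q$ for the photon momenta used above. For small $t\ne0$ the normals $p-a$ and $p+q-a$ of $\Sigma$ are independent. The conditions $K(p)=K(p+q)=0$ can therefore also be solved for all nearby $q$. The relation thus holds on an open part of the complex photon cone, and on the whole cone because the cone is irreducible. This proves (23).

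For the converse, (23) implies that the mass shells are $(p-a)^2=-\mu^2$ and $q^2=0$. Ordinary scalar electrodynamics for the field $e^{-ia\cdot x}\phi$ with mass $\mu$ has these shells and these transformations.

For $G=F$ one has $N=\lambda p-(LF/F)\,p$. Then (23) requires $(LF/F)\,p=\lambda a$ on $\Sigma$. A constant vector parallel to every $p\in\Sigma$ is zero, so $F$ must be constant on the mass shell. This fails in the MS model and in all generalized models of table 2. None of them admits a charged scalar satisfying (i)-(iii) in commuting DSR coordinates.

## 8. Summary and Outlook

We classified the coordinates of analytic DSR theories by the algebra they generate in all frames. Fewer than eight independent variables occur only for the commuting SR coordinates, the $\kappa$-Minkowski coordinates (10) and the Snyder type coordinates (12). A simple deformed transformation law always implies noncommutativity. Commuting DSR coordinates have a finite closure only in the isotropic theories (15) and (16), and for $G=F$ this singles out the Magueijo-Smolin model.

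The commuting SR coordinates, preferred in [6] for their simplicity, are the only ones whose local phase transformations do not generate all operators under Poincaré transformations. In commuting DSR coordinates field dependent transformations do not remove the obstruction: an electric charge requires mass shells and on-shell boosts which are those of SR up to a constant shift.

Our results are local in momentum space and assume analyticity, which excludes the models $F=(1-l^n|\mathbf p|^n)^{-1/n}$ with odd $n$. They also assume that symmetries act as ordinary Lie algebras. Twisted or Hopf algebraic symmetries with deformed products of fields are not covered by sections 6 and 7. Table 1 shows which finite extensions of the coordinates are available for such constructions.
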